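# Spectral identification for phylogenetic models with random substitution rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identifiability of the general time-reversible model of sequence evolution is studied when each site evolves at a random rate of unknown distribution. The tree, its edge lengths, the rate matrix and the rate distribution are shown to be generically identifiable in every smooth $s$-parameter family of rate distributions, once there are $s/2+3$ taxa. This settles generic identifiability for discrete gamma rates with invariable sites, the model implemented in practice, for every rate matrix and any number of categories. For the free-rate model on at least four taxa the exact number of identifiable rate classes is determined. If the rate distribution is unrestricted, even the tree is unidentifiable on an open set of parameters. The proofs combine the spectral decomposition of a randomly time-changed transition operator with the Ax–Schanuel theorem.

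**MSC2020 subject classification:** Primary 92D15; Secondary 60J27, 62M05, 12H05.

## 1 Introduction

Evolutionary trees are commonly inferred from aligned DNA or protein sequences by fitting a continuous-time Markov chain which runs along the edges of the tree. The standard choice is the general time-reversible (GTR) chain. Since some sites change much faster than others, each site is given its own random rate, which multiplies all edge lengths. Usually this rate follows a gamma law (+Γ), possibly with an atom at zero for invariable sites (+I), or an arbitrary law with $k$ atoms, which is the free-rate model [24]. Only the states at the leaves are observed. No method of inference can be consistent unless their distribution determines the parameters.

Without rate variation identifiability was established by Chang [6]. With rate variation it may fail: Steel, Székely and Hendy [19] showed for a symmetric substitution model that suitable rate distributions make different trees indistinguishable, and Evans and Warnow [10] found unidentifiable edge lengths in a parametric family. Rogers [16] published a proof of identifiability for GTR+Γ+I. Allman, Ané and Rhodes [1] pointed out gaps in it and proved the result for GTR+Γ, see also Wu and Susko [22]. Chai and Housworth [5] then included invariable sites for most parameters, leaving open the rate matrices with a single non-zero eigenvalue, such as the Jukes–Cantor matrix.

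These theorems concern the continuous gamma law and use its explicit Laplace transform. Phylogenetic software works instead with the discretization of Yang [23], typically with four categories. Nguyen, von Haeseler and Minh [14] describe the identifiability of this model with invariable sites as likely but unproven. The general results on finite mixtures do not cover it. Allman and Rhodes [2] identify the tree if there are fewer classes than states, which allows three classes for DNA. Rhodes and Sullivant [15] and Kagy and Sullivant [11] allow many classes on large trees, but their statements hold for generic, unrelated components, among which the rate mixtures form a null set. Yourdkhani, Allman and Rhodes [25] treat a protein model with a bounded number of classes on at least nine taxa. Mossel and Roch [13] identify the tree under nonparametric rates, provided that the edge lengths are bounded above and below and the tree is sufficiently large.

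Our starting point is the observation on which Chorowski and Trabs [8] base their estimator for a diffusion sampled at random times. Running a reversible process for an independent random time preserves the eigenfunctions of the generator and maps its eigenvalues through the Laplace transform of that time. In phylogenetics this identity is known as well [21, 1]. In [8] the random times are recorded, so the Laplace transform can be estimated and inverted. Here they are hidden. What replaces them is that one Laplace transform is evaluated at many arguments, which the tree ties together. We show that these ties determine the transform, without using a formula for it.

We obtain three results. First, every smooth finite-dimensional family of rate distributions is generically identifiable on trees above an explicit small size. For the discrete or continuous Γ+I model four taxa suffice, whatever the rate matrix and the number of categories, and this number is optimal. Second, we find the exact number of free rate classes that can be identified. For DNA on four taxa it is 100. Third, without a restriction on the rate distribution the tree is not generically identifiable, so the phenomenon found in [19] does not depend on a symmetry of the model.

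Section 2 introduces the model and Section 3 its spectral description. The results on parametric families are stated in Section 4, those on free and unrestricted rates in Section 5. Section 6 evaluates the bounds. The proofs follow in Sections 7, 8 and 9, and two general tools are collected in the appendix.

## 2 The model

Fix $n\ge3$ taxa and $\kappa\ge3$ states, and put $q=\kappa-1$. Let $T$ be an unrooted binary tree with leaves $1,\dots,n$, edge set $E$ and edge lengths $t\in[0,\infty)^E$. Thus $|E|=2n-3$, and unresolved trees are covered by zero lengths. We write $[a,b]$ for the path between two vertices and $d_{ab}$ for its length. Two standard facts will be used, cf. [17, Chap. 7].

* **(T1)** On a tree without vertices of degree two, the linear map from $t\in\mathbb R^E$ to the distances between leaves is injective.
* **(T2)** If binary trees $(T,t)$ and $(T',t')$ with $t>0$ and $t'\ge0$ have the same distances between leaves, they coincide.

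Let $Q$ be an irreducible rate matrix on $\{1,\dots,\kappa\}$ which is reversible with respect to its stationary law $\pi$. There is an orthonormal basis $u=(u_0,\dots,u_q)$ of $L^2(\pi)$ with
$$Qu_i=-\lambda_iu_i,\qquad u_0=1,\qquad 0=\lambda_0<\lambda_1\le\dots\le\lambda_q .$$
We fix the unit of time by $\lambda_1=1$. A *rate distribution* is a probability measure $\gamma$ on $[0,\infty)$ with mean one. Its Laplace transform is $\mathcal L_\gamma(x)=\int e^{-rx}\gamma(dr)$.

A site is generated by drawing $r\sim\gamma$ and running the stationary Markov chain on $T$ with transition matrix $e^{rt_eQ}$ along the edge $e$. The law of the leaf states $(X_1,\dots,X_n)$ is denoted by $P_\vartheta$, where $\vartheta=(T,t,Q,\gamma)$.

Given a class $\mathcal G$ of rate distributions, we call $\vartheta$ *identifiable against* $\mathcal G$ if
$$P_{\vartheta'}=P_\vartheta\ \text{ and }\ \gamma'\in\mathcal G\quad\Longrightarrow\quad\vartheta'=\vartheta .$$
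The tree, the edge lengths and the rate matrix of the competitor $\vartheta'$ are unrestricted.

**Assumption 1.** *The class $\mathcal G$ is a countable union of families $(\gamma_\alpha)_{\alpha\in A}$, where $A\subset\mathbb R^s$ is open and $(\alpha,x)\mapsto\mathcal L_{\gamma_\alpha}(x)$ is infinitely differentiable on $A\times(0,\infty)$.*

The parametrization need not be injective, so families with fewer than $s$ parameters are included.

**Example 2.**

1. Let $G_\alpha$ be the distribution function of the gamma law with shape $\alpha$ and mean one. The discrete gamma law with $k\ge2$ categories puts mass $1/k$ on each of the points
$$r_j(\alpha)=k\int_{(j-1)/k}^{j/k}G_\alpha^{-1}(v)\,dv,\qquad j=1,\dots,k,$$
which are analytic in $\alpha$. We let $k=\infty$ stand for the continuous law. Adding a proportion $w_0\in[0,1)$ of invariable sites replaces $\mathcal L(x)$ by $w_0+(1-w_0)\mathcal L(x/(1-w_0))$. The class $\mathcal G_\Gamma$ of all these laws, for all $k$ together, satisfies Assumption 1 with $s=2$.
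2. For $k\ge1$ the free-rate class $\mathcal G_{k,0}$ consists of the rate distributions with at most $k$ atoms. The class $\mathcal G_{k,1}$ allows a further atom at zero. For $\iota\in\{0,1\}$ the class $\mathcal G_{k,\iota}$ has $2k+\iota-2$ parameters.

"Almost every" refers to Lebesgue measure. For $Q$ this is the measure on $\pi$ and on the symmetric quantities $Q(x,x')/\pi(x')$, $x\ne x'$, before normalization. Almost every $Q$ has simple eigenvalues, and near such a matrix $(\pi,u)$ and $(\lambda_2,\dots,\lambda_q)$ are analytic coordinates. Under Assumption 1 the unidentifiable parameters form a projection of a $\sigma$-compact set. Fubini's theorem therefore allows us to argue for fixed $(\pi,u)$.

## 3 Identification method

### 3.1 Spectral identification

Between two leaves the chain runs for the random time $rd_{ab}$. The transition operator from $X_a$ to $X_b$ is thus the generalized transition operator of [8],
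$$R_{ab}=\int e^{rd_{ab}Q}\gamma(dr)=\mathcal L_\gamma(-d_{ab}Q),\qquad R_{ab}u_i=\mathcal L_\gamma(\lambda_id_{ab})\,u_i.\tag{1}$$
To compare two rate distributions we introduce the *distortion* $\psi=\mathcal L_{\gamma'}^{-1}\circ\mathcal L_\gamma$. It is defined on the interval $(0,x_*)$ where $\mathcal L_\gamma>\gamma'(\{0\})$, and it is analytic and increasing there. Since both means equal one, $\psi(x)/x\to1$ as $x\to0$. If $x_*<\infty$, then $\psi(x)\to\infty$ as $x\uparrow x_*$.

**Lemma 3.** *Let $P_{\vartheta'}=P_\vartheta$ and $t>0$. Then $\pi'=\pi$, the basis $u$ is an ordered eigenbasis of $Q'$, and*
$$\lambda_i'd'_{ab}=\psi(\lambda_id_{ab})\qquad\text{for all }a\ne b,\ i\ge1.\tag{2}$$

*Proof.* The one- and two-leaf marginals give $\pi'=\pi$ and $R'_{ab}=R_{ab}$. This operator is not the identity, so $d'_{ab}>0$. Both Laplace transforms are strictly decreasing. By (1), $Q$ and $Q'$ therefore have the eigenspaces of $R_{ab}$, in the same order. Comparing eigenvalues yields (2). ∎

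### 3.2 Spectral coordinates

To use more than two leaves we expand the whole distribution in the eigenbasis, as was done for three leaves in [1, Sect. 3]. In this subsection the inner vertices may have any degree of at least three. Put
$$\nu(i_1,\dots,i_l)=\sum_x\pi(x)u_{i_1}(x)\cdots u_{i_l}(x),\qquad \theta=(t_e\lambda_i)\in\mathbb R^{E\times q}.$$
Inserting $e^{\tau Q}(x,x')=\pi(x')\sum_ie^{-\tau\lambda_i}u_i(x)u_i(x')$ on each edge gives, for $\mathbf i\in\{0,\dots,q\}^n$,
$$\mathbb E_\vartheta\prod_{a=1}^nu_{i_a}(X_a)=\int F_{\mathbf i}(e^{-r\theta})\,\gamma(dr),\qquad F_{\mathbf i}(y)=\sum_\sigma\prod_{v\text{ inner}}\nu(\sigma_e:e\ni v)\prod_{e}y_{e,\sigma_e}.\tag{3}$$
Here $\sigma$ runs through the labelings $E\to\{0,\dots,q\}$ which agree with $\mathbf i$ on the pendant edges, $y_{e,0}=1$, and exponentials are taken entrywise. Given $(\pi,u)$, these expectations determine $P_\vartheta$.

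A labeling contributes nothing if some inner vertex carries exactly one non-zero label, or exactly two which differ. Hence $F_{\mathbf 0}=1$. If the only non-zero entries of $\mathbf i$ are $i_a=i_b=i$, then
$$F_{\mathbf i}(y)=\prod_{e\in[a,b]}y_{e,i}.\tag{4}$$
Moreover $F_{\mathbf i}=0$ if $\mathbf i$ has exactly one non-zero entry, or exactly two which differ. Let $\mathcal I$ be the set of all other indices, and write $F=(F_{\mathbf i})_{\mathbf i\in\mathcal I}$. The number of coordinates is
$$N=|\mathcal I|=\kappa^n-n(\kappa-1)-\binom n2(\kappa-1)(\kappa-2).\tag{5}$$

We call $(\pi,u)$ *regular* if $\nu(i_1,\dots,i_l)\neq0$ whenever $l\ge3$ and all indices are positive. The next lemma, proved in Section 8.1, shows that generically there are no further linear relations.

**Lemma 4.** *Almost every $Q$ has a regular eigenbasis. If $(\pi,u)$ is regular and the entries of $\theta\in\mathbb R^{E\times q}$ are linearly independent over $\mathbb Q$, then the $N$ functions $r\mapsto F_{\mathbf i}(e^{-r\theta})$, $\mathbf i\in\mathcal I$, are linearly independent.*

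The products $t_e\lambda_i$ are distinct monomials, so they satisfy the condition on $\theta$ for almost every $(t,\lambda)$.

## 4 Parametric rate distributions

Our first theorem needs no property of the class apart from its dimension.

**Theorem 5.** *Let $\mathcal G$ satisfy Assumption 1. Let $T$ be any binary tree and $\gamma$ any rate distribution. Then $(T,t,Q,\gamma)$ is identifiable against $\mathcal G$*

1. *for every $Q$ and almost every $t$, if $s\le2n-6$;*
2. *for almost every $(Q,t)$, if $s\le2n+\kappa-8$.*

In the first part only the edge lengths are generic. It therefore applies to each submodel of GTR and to each fixed empirical protein matrix. The true $\gamma$ need not belong to $\mathcal G$. If it does not, the theorem says that no model with a rate distribution from $\mathcal G$ reproduces $P_\vartheta$.

**Corollary 6.** *Let $T$ be a binary tree and $\gamma\in\mathcal G_\Gamma$. Among all models with rate distribution in $\mathcal G_\Gamma$, the law $P_\vartheta$ determines the tree, the edge lengths, the rate matrix, the number of categories, the shape and the proportion of invariable sites*

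1. *for every $Q$ and almost every $t$, if $n\ge4$;*
2. *for almost every $(Q,t)$, if $n=3$ and $\kappa\ge4$.*

*If $n=3$ and $\lambda_1=\dots=\lambda_q$, then for each $k$ identifiability fails for almost every $(t,\alpha,w_0)$.*

The corollary covers the discrete model of [14] and, for almost all edge lengths, the rate matrices left open in [5]. We make no claim for exceptional edge lengths. For the continuous gamma law on four states without invariable sites these are covered by [1].

The idea of the proof is as follows. By (2) the distortion must map the array $(\lambda_id_{ab})$ to another array of the same form, which imposes one equation for almost each parameter. None of these equations can hold on an interval unless $\gamma'=\gamma$. For a fixed competing rate distribution the solutions therefore have dimension at most two, and varying the competitor adds at most $s$ dimensions. Dimension counts of this kind were used by Sontag [18] for differential equations. The treatment of two distinct eigenvalues is close to an argument of Wu and Susko [22], who assume that the two-leaf laws are known for a continuum of distances.

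## 5 Free and unrestricted rate distributions

For free rates Theorem 5 allows about $n$ classes. The true number grows exponentially. Put
$$p=2k+\iota+2n+\kappa-6 .$$
Once $(\pi,u)$ is known, the model with rate class $\mathcal G_{k,\iota}$ has $p-1$ parameters left, and there are $N-1$ non-constant spectral coordinates.

**Theorem 7.** *Consider the model with rate distributions in $\mathcal G_{k,\iota}$.*

1. *If $p<N$, then on every binary tree almost every parameter is identifiable against $\mathcal G_{k,\iota}$.*
2. *If $p>N$, then almost no parameter is identifiable against $\mathcal G_{k,\iota}$.*
3. *If $p\ge N$ and $n\ge4$, there are binary trees $T\ne T'$ and a non-empty open set of parameters on $T$, each of which gives the same law as some parameter on $T'$.*

For $n\ge4$ the model is thus generically identifiable if and only if $p<N$. The only case which we do not decide is $n=3$ with $p=N$.

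The difficulty in the first part is global. A Jacobian computation shows that the parameters are locally determined, but distant parts of the parameter space might still have the same image, and the codimension $N-p$ may be as small as one. We exploit that the parametrization is transcendental. If two parts have the same image, then the exponents $r_jt_e\lambda_i$, their counterparts $r'_jt'_e\lambda'_i$ and the exponentials of both satisfy many algebraic relations. By the theorem of Ax [3] this is only possible if the two sets of exponents are related by a rational affine map. A trisecant argument, as in the theory of secant varieties [7], then matches the classes one by one. Ax's theorem has recently been applied to attention networks [12]; we know of no earlier use in phylogenetics.

For unrestricted rates an arbitrarily small change of the rate distribution can compensate a change of the tree.

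**Theorem 8.** *Let $\gamma$ have infinite support and let $T^*$ be a tree whose inner vertices have degree at least three. For almost every $Q$, almost every vector $t^*$ of edge lengths on $T^*$ and every $\delta\in(0,1)$ there is an $\varepsilon>0$ with the following property. Let $(T,t)$ and $(T',t')$ be binary refinements of $T^*$ whose old edges have lengths within $\varepsilon$ of $t^*$ and whose new edges are shorter than $\varepsilon$. Then there is a probability measure $\tilde\gamma$ with $|d\tilde\gamma/d\gamma-1|\le\delta$ and*
$$P_{(T,t,Q,\gamma)}=P_{(T',t',Q,\tilde\gamma)} .$$
*The same $\varepsilon$ works for all rate matrices in a neighborhood of $Q$.*

The mean of $\tilde\gamma$ can be reset to one by rescaling $t'$. If $T^*$ is binary, we see that the relative edge lengths are almost never identifiable. If $T^*$ is the star, we obtain an open set of $(t,Q)$ on which every topology fits exactly, for instance when $\gamma$ is a gamma law. This does not conflict with [13], where the edge lengths are bounded below before $n$ is chosen.

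## 6 Numerical example

Table 1 evaluates the bounds for DNA and proteins.

| $\kappa$ | $n$ | $N$ | $s$, every $Q$ | $s$, almost every $Q$ | $k$ for $\iota=0$ | $k$ for $\iota=1$ |
|---|---|---|---|---|---|---|
| 4 | 3 | 37 | 0 | 2 | 16 | 15* |
| 4 | 4 | 208 | 2 | 4 | 100 | 100 |
| 4 | 5 | 949 | 4 | 6 | 470 | 469 |
| 20 | 3 | 6917 | 0 | 18 | 3448 | 3447* |

*Table 1: Largest $s$ admitted by Theorem 5 and largest $k$ with $p<N$. At the starred entries the next value of $k$ is undecided. All other values of $k$ are optimal.*

The usual comparison of parameters with pattern probabilities gives the wrong threshold. For DNA on four taxa there are 255 free probabilities and $2k+11$ parameters, which suggests that about 120 classes are possible. In fact the tree ceases to be generically identifiable at $k=101$.

## 7 Proofs for parametric rate distributions

### 7.1 Rigidity of the distortion

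**Lemma 9.** *If $\gamma'\ne\gamma$, none of the following functions of $x$ is constant on a non-empty open interval on which it is defined:*

* *(a) $\psi(\beta x)/\psi(x)$, where $\beta>0$ and $\beta\ne1$;*
* *(b) $\psi(x+\beta)-\psi(x)$, where $\beta\ne0$;*
* *(c) $2\psi\big((x+\beta)/2\big)-\psi(x)$, where $\beta>0$.*

*Proof.* Each function is analytic and its domain is an interval. So suppose that it is constant on its whole domain. We show that $\gamma'=\gamma$. By analyticity and uniqueness of Laplace transforms, this follows in particular if $\psi(x)=x$ on some interval.

(a) Passing to the reciprocal, we may assume $\beta<1$. Letting $x\to0$ shows that the constant is $\beta$. Hence $\psi(x)/x=\psi(\beta^lx)/(\beta^lx)$ for all $l$, and the right-hand side tends to one.

(b) We may assume $\beta>0$. If $x_*$ were finite, the function would diverge as $x\uparrow x_*-\beta$. So $x_*=\infty$. Letting $x\to0$ shows that the constant is $\beta'=\psi(\beta)$. Thus $\psi(l\beta)=l\beta'$, that is,
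$$\int e^{-l\beta r}\gamma(dr)=\int e^{-l\beta'r}\gamma'(dr)\qquad\text{for all }l\in\mathbb N.$$
A law on $[0,1]$ is determined by its moments. Hence $\beta r$ under $\gamma$ has the same law as $\beta'r$ under $\gamma'$. Taking means gives $\beta=\beta'$, and so $\gamma=\gamma'$.

(c) If $\beta>x_*$, the domain is $(0,2x_*-\beta)$ and only the first term diverges at its right end. So $\beta\le x_*$, and the derivative satisfies $\dot\psi(x)=\dot\psi((x+\beta)/2)$ on $(0,\beta)$. By iteration, $\dot\psi$ is bounded on $[\beta/2,\beta)$ by its maximum on $[\beta/2,3\beta/4]$. This excludes $\beta=x_*$. The iterates of $x\mapsto(x+\beta)/2$ converge to $\beta<x_*$, so $\dot\psi=\dot\psi(\beta)$ on $(0,\beta)$. The behavior at zero gives $\psi(x)=x$ there. ∎

### 7.2 Proof of Theorem 5

We may assume $t>0$. Let $P_{\vartheta'}=P_\vartheta$. If $\gamma'=\gamma$, then $\psi$ is the identity, and Lemma 3 and (T2) give $\vartheta'=\vartheta$.

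It therefore suffices to fix one family $(\gamma_\alpha)_{\alpha\in A}$, to remove from $A$ the closed set where $\gamma_\alpha=\gamma$, and to show that the parameters with a competitor in this family form a null set. Let $\psi=\psi_\alpha$ be the distortion for $\gamma'=\gamma_\alpha$. By the implicit function theorem, $(\alpha,x)\mapsto\psi_\alpha(x)$ is smooth on an open domain. Each system of equations below is considered on the open set where all its terms are defined.

*Part 1 for $\lambda_q>1$.* By (T1) we can choose $2n-3$ distances between leaves, say $x_1,\dots,x_{2n-3}$, which are linear coordinates for $t$. Since $\lambda_1=\lambda_1'=1$, (2) shows that $\psi(\lambda_qx_l)/\psi(x_l)=\lambda_q'$ for all $l$. Hence
$$\frac{\psi(\lambda_qx_l)}{\psi(x_l)}=\frac{\psi(\lambda_qx_1)}{\psi(x_1)},\qquad l=2,\dots,2n-3.\tag{6}$$
By Lemma 9(a) this is a triangular system in $x_2,\dots,x_{2n-3}$ in the sense of Lemma 13, with free variables $(\alpha,x_1)$. Its solutions lie in countably many manifolds of dimension $s+1<2n-3$. Their projection to the edge lengths is a null set.

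*Part 2.* Fix $(\pi,u)$ and let $1<\lambda_2<\dots<\lambda_q$ vary as well. Discard the hyperplane $x_1=x_2$. In addition to (6), equation (2) yields
$$\frac{\psi(\lambda_ix_2)}{\psi(\lambda_ix_1)}=\frac{\psi(x_2)}{\psi(x_1)},\qquad 2\le i\le q-1 .$$
Apply Lemma 9(a) with $\beta=x_2/x_1$. The combined system is triangular in $x_2,\dots,x_{2n-3},\lambda_2,\dots,\lambda_{q-1}$, with free variables $(\alpha,x_1,\lambda_q)$. The claim follows because $s+2$ is less than the dimension $2n+\kappa-5$ of the space of $(t,\lambda)$.

*Part 1 for $\lambda_q=1$.* Now $e^{\tau Q}g=e^{-\tau}g+(1-e^{-\tau})\mathbb E_\pi g$ for every function $g$, and $Q'=Q$ by Lemma 3.

Choose a state $x$ with $\pi(x)<1/2$ and put $g=\mathbf 1_{\{x\}}-\pi(x)$, so that $\mathbb E_\pi g^3\ne0$. Conditioning on the rate and on the state at the median of three leaves gives
$$\mathbb E_\vartheta[g(X_a)g(X_b)g(X_c)]=\mathbb E_\pi[g^3]\;\mathcal L_\gamma\big(\tfrac12(d_{ab}+d_{ac}+d_{bc})\big).$$
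The same formula holds for $\vartheta'$, whose distances are $\psi(d_{ab})$. Therefore
$$2\psi\big(\tfrac12(d_{ab}+d_{ac}+d_{bc})\big)-\psi(d_{ab})=\psi(d_{ac})+\psi(d_{bc}).\tag{7}$$

Next we use a linear test for quartets, of the kind studied in [20, 4]. Suppose that $T$ induces the split $ab|cf$ on four leaves, with inner length $\tau$ and total pendant length $S$. Conditioning on the rate and on the two inner states gives, for positive indices,
$$\mathbb E_\vartheta[u_i(X_a)u_j(X_b)u_l(X_c)u_m(X_f)]=\nu(i,j,l,m)\,\mathcal L_\gamma(S+\tau)+\delta_{ij}\delta_{lm}\big(\mathcal L_\gamma(S)-\mathcal L_\gamma(S+\tau)\big).$$
The value at $(1,1,2,2)$ minus the value at $(1,2,1,2)$ is strictly positive. For the split $ac|bf$ this difference would be non-positive, and for $af|bc$ it would vanish. Hence $T'$ also induces $ab|cf$. The relation $d_{af}-d_{ac}=d_{bf}-d_{bc}$ thus holds in both trees, which gives
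$$\psi(d_{ac}+d_{bf}-d_{bc})-\psi(d_{ac})=\psi(d_{bf})-\psi(d_{bc}).\tag{8}$$

By repeatedly removing one leaf of a cherry, number the leaves so that each $a\ge4$ forms a cherry with some $b=b(a)<a$ in the tree induced on $\{1,\dots,a\}$. Choose two further leaves $c=c(a)$ and $f=f(a)$ below $a$. Consider the list
$$d_{13},\ d_{23},\ d_{12},\qquad\text{followed by}\quad d_{ac},\ d_{ab}\quad\text{for }a=4,\dots,n.$$
We have $d_{aj}=d_{ac}+d_{bj}-d_{bc}$ for all $j<a$ with $j\neq b$. So the distances among the first $a$ leaves are linear functions of the first $2a-3$ entries. By (T1) the list is a system of linear coordinates for $t$.

Discard the hyperplanes $d_{bf}=d_{bc}$. To $d_{12}$ assign equation (7) for the leaves $1,2,3$. For $a\ge4$ assign (8) to $d_{ac}$ and (7) to $d_{ab}$. Each equation involves only $\alpha$, its own coordinate and earlier ones. By Lemma 9(b) and (c) the system is triangular, with free variables $(\alpha,d_{13},d_{23})$. Since $s+2<2n-3$, Lemma 13 completes the proof. ∎

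### 7.3 Proof of Corollary 6

Theorem 5 applies with $s=2$, so it remains to recover $(w_0,k,\alpha)$ from $\gamma$. The mass at zero is $w_0$, and the positive atoms give $k$. For $k=\infty$ the shape is clearly determined.

For finite $k$ we show that $r_1(\alpha)\ne r_1(\alpha')$ if $\alpha\ne\alpha'$. The logarithm of the ratio of the two gamma densities is strictly convex or strictly concave, so the densities agree in at most two points. By Rolle's theorem $G_\alpha-G_{\alpha'}$ has at most one zero in $(0,\infty)$, so $G_\alpha^{-1}-G_{\alpha'}^{-1}$ has at most one in $(0,1)$. The integral of the latter function over $(0,v)$ vanishes at $v=0$ and $v=1$. By Rolle's theorem again it cannot vanish at $v=1/k$.

If $n=3$ and $\lambda_q=1$, then by (3) the law depends only on the three numbers $\mathcal L_\gamma(d_{ab})$ and on $\mathcal L_\gamma(\sum_et_e)$. These four numbers are analytic functions of the five parameters $(t,\alpha,w_0)$. Outside a null set this map has locally constant rank, and there its fibers have positive dimension. ∎

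## 8 Proof of identifiability for free rates

In Sections 8.1 and 8.2 the inner vertices may again have any degree of at least three. For $\eta\in\mathbb R^{E\times q}$ we write $D_\eta=\sum_{e,i}\eta_{e,i}\,y_{e,i}\,\partial/\partial y_{e,i}$. The array of ones is denoted by $\mathbf 1$. The vector $F(\mathbf 1)$ belongs to rate zero and does not depend on the tree.

### 8.1 Properties of the spectral coordinates

*Proof of Lemma 4.* The pairs $(\pi,u)$ correspond to the orthogonal matrices $U=(\sqrt{\pi(x)}\,u_i(x))$ with positive zeroth column. These form an analytic manifold with two components, which are exchanged by $u_1\mapsto-u_1$. So it suffices to show that no moment
$$\nu(i_1,\dots,i_l)=\sum_x\pi(x)^{1-l/2}\,U_{xi_1}\cdots U_{xi_l},\qquad l\ge3,$$
with positive indices vanishes identically. Let $\pi(1)\to0$ while the other probabilities stay bounded below. Rotate the basis so that $U_{1i}=\sqrt{(1-\pi(1))/q}$ for all $i\ge1$. Then the moment tends to infinity.

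Distinct labelings in (3) give distinct monomials, and hence distinct exponentials in $r$. No labeling occurs in two of the $F_{\mathbf i}$. It therefore suffices to find, for each $\mathbf i\in\mathcal I$, one labeling with a non-zero coefficient. By (4) and $F_{\mathbf 0}=1$ we may assume that $\mathbf i$ has at least three non-zero entries. Take the subtree spanned by the corresponding leaves and cut it into paths at its branch points. Label the path ending in leaf $a$ by $i_a$, all other paths by $1$, and the edges outside the subtree by $0$. Each vertex factor is then either one or a moment of order at least three. ∎

From now on $(\pi,u)$ is fixed and regular. For $v\in\mathbb R^{\mathcal I}$ define
$$H(v)=\det\Big(\frac{v_{(i,j,1,0,\dots,0)}}{\nu(i,j,1)}\Big)_{i,j=1,2}.$$
Let $o$ be the median of the leaves $1,2,3$ and put $\xi_{a,i}=\prod_{e\in[a,o]}y_{e,i}$. Then $F_{(i,j,1,0,\dots,0)}(y)=\nu(i,j,1)\,\xi_{1,i}\,\xi_{2,j}\,\xi_{3,1}$, and consequently
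$$H\big(c_0F(\mathbf 1)+cF(y)\big)=c_0\,c\,\chi(y),\qquad \chi=(\xi_{1,1}-\xi_{1,2})(\xi_{2,1}-\xi_{2,2})\,\xi_{3,1}\not\equiv0.\tag{9}$$

**Lemma 10.**

* *(a) There is a $y$ such that $F(\mathbf 1)$, $F(y)$ and the $D_\eta F(y)$, with $\eta$ running through a basis of $\mathbb R^{E\times q}$, are linearly independent.*
* *(b) Let $\theta$ have rationally independent entries and let $B\subset\mathbb R^{\mathcal I}$ be a proper subspace. Then $F(y)\notin B$ for some $y$. If $B$ has codimension at least two, then $F(y)$ and $D_\theta F(y)$ are linearly independent modulo $B$ for some $y$.*

*Proof.* (a) Take $y$ with positive entries and $\chi(y)\ne0$. By (9) the differential of $H$ at $F(y)$ annihilates $F(y)$ and all $D_\eta F(y)$, but not $F(\mathbf 1)$. The coordinate $\mathbf 0$ annihilates all $D_\eta F(y)$, but not $F(y)$. Finally, if $D_\eta F(y)=0$, then (4) gives $\sum_{e\in[a,b]}\eta_{e,i}=0$ for all $a,b,i$, and so $\eta=0$ by (T1).

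(b) By Lemma 4 the curve $r\mapsto F(e^{-r\theta})$ lies in no hyperplane, which proves the first claim. Two independent functionals vanishing on $B$ map the curve to two linearly independent analytic functions. Their Wronskian is non-zero at some $r$, and we take $y=e^{-r\theta}$. ∎

Part (b) is the classical fact that general tangent lines of a curve impose independent conditions, cf. [9].

### 8.2 Analysis of the Jacobian

It is convenient to change the normalization. We let the weights have an arbitrary sum. Instead of fixing the mean rate, we give the pendant edge $e_0$ of leaf $1$ length one. Put $J=\{1-\iota,\dots,k\}$. The parameter is then
$$x=\big((w_j)_{j\in J},\ r_1,\dots,r_k,\ (t_e)_{e\ne e_0},\ \lambda_2,\dots,\lambda_q\big)\in(0,\infty)^p,$$
where $p=2k+\iota+|E|+q-2$. For binary trees this agrees with Section 5. Put $z_{jei}=r_jt_e\lambda_i$ and $y_j=e^{-z_j}$ for $j\ge1$, and $y_0=\mathbf 1$. By (3) the spectral coordinates are
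$$\Phi(x)=\sum_{j\in J}w_jF(y_j).\tag{10}$$
This map is linear in $w$, and its coordinate $\mathbf 0$ is $\sum_jw_j$. Statements about almost every $x$ thus carry over to normalized weights.

The $M=kq|E|$ entries of $z$ are distinct non-constant monomials. By Corollary 15, the entries of $x$ and of $y=(y_1,\dots,y_k)$ are algebraically independent functions on any connected open set. Hence $\mathcal K=\mathbb R(x,y)$ is a field of rational functions in $p+M$ variables. It carries the partial derivatives $\partial_1,\dots,\partial_p$ with respect to $x$, which act on $y$ by the chain rule. For each $h=(h_1,\dots,h_k)\in(\mathbb R^{E\times q})^k=\mathbb R^M$ it also carries the $\mathbb R$-derivation defined by
$$\delta_hx=0,\qquad\delta_hy_{jei}=h_{jei}\,y_{jei}.$$

**Lemma 11.** *The vectors $\partial_1\Phi,\dots,\partial_p\Phi$ have rank $\min(p,N)$ over $\mathcal K$. For every $h\neq0$, adding $\delta_h\Phi$ gives rank $\min(p+1,N)$.*

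*Proof.* By symmetry we may assume $h_1\ne0$. Up to non-zero factors, the partial derivatives are
$$F(y_j)\quad(j\in J),\qquad D_\theta F(y_j)\quad(j\ge1),\qquad\sum_{j\ge1}w_jr_jD_\eta F(y_j),$$
where $\eta$ runs through the $|E|+q-2$ derivatives of $\theta=t\otimes\lambda$ with respect to $t_e$, $e\neq e_0$, and $\lambda_i$, $i\ge2$. Moreover $\delta_h\Phi=\sum_{j\ge1}w_jD_{h_j}F(y_j)$. All entries are polynomials in the independent variables $x$ and $y$. It therefore suffices to reach the stated rank after substituting arbitrary real numbers for these variables.

The array $\theta$ and its derivatives form a basis of $\Theta=\mathbb R^E\otimes\lambda+t\otimes\mathbb R^q$. Choose $a\in\mathbb R^E$ and $b\in\mathbb R^q$ without zero entries such that $a^\top h_1b\ne0$. Since $|E|\ge2$ and $q\ge2$, there are $t\perp a$ and $\lambda\perp b$ with $t_{e_0}=\lambda_1=1$. For these values $h_1\notin\Theta$. This is an open condition, so we can also make the entries of $\theta$ rationally independent.

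Now substitute $w_1=r_1=1$ and $w_2=\dots=w_k=0$, and take $y_1$ from Lemma 10(a). The $p+1-2(k-1)$ vectors which do not involve $y_2,\dots,y_k$ are then linearly independent. Choose $y_2,\dots,y_k$ successively by Lemma 10(b). Each pair $F(y_j),D_\theta F(y_j)$ raises the rank by two or fills the space. This proves the second claim. The first follows in the same way without the vector $\delta_h\Phi$. ∎

### 8.3 Analysis of overlapping parametrizations

Let $T$ and $T'$ be binary trees, possibly equal. Objects belonging to $T'$ carry a prime.

**Proposition 12.** *Let $p<N$. Let $x\mapsto x'$ be an analytic local diffeomorphism from a connected open set $O\subset(0,\infty)^p$ into $(0,\infty)^p$ with $\Phi'(x')=\Phi(x)$. Then $T'=T$, and $x'$ equals $x$ up to a permutation of the classes $1,\dots,k$.*

*Proof.* We work in the field $\mathcal M$ of quotients of analytic functions on $O$, and write $\operatorname{td}$ for the transcendence degree over $\mathbb R$. The subfields $\mathcal K$ and $\mathcal K'=\mathbb R(x',y')$ have transcendence degree at most $p+M$.

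*Step 1: The exponents $z'$ do not depend on $w$.* Let $V$ and $V'$ be the rational spans of the entries of $z$ and $z'$ in $\mathcal M/\mathbb R$. Both have dimension $M$, because $x\mapsto x'$ is open. Put $\rho=\dim(V\cap V')$. Choose a basis $\ell_1(z),\dots,\ell_\rho(z)$ of the intersection such that each $\ell_b$ is an integer linear form and each $\ell_b(z)$ differs by a constant from an integer linear form in $z'$. With $g_b=e^{-\ell_b(z)}$, the field
$$\mathcal K_0=\mathbb R\big(\Phi,\ \ell_1(z),\dots,\ell_\rho(z),\ g_1,\dots,g_\rho\big)$$
lies in both $\mathcal K$ and $\mathcal K'$. Apply Corollary 15 to $2M-\rho$ entries of $-z$ and $-z'$ which form a basis of $V+V'$. For the compositum of $\mathcal K$ and $\mathcal K'$ we obtain
$$p+2M-\rho\le\operatorname{td}(\mathcal K\mathcal K')\le\operatorname{td}\mathcal K+\operatorname{td}\mathcal K'-\operatorname{td}\mathcal K_0,$$
and therefore
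$$\operatorname{td}\mathcal K_0\le p+\rho.\tag{11}$$

Suppose that $\rho<M$. Choose $h^1,\dots,h^\rho\in\mathbb R^M$ dual to $\ell_1,\dots,\ell_\rho$, and choose $h^0\ne0$ in the common kernel of these forms. We claim that
$$\partial_1,\dots,\partial_p,\ \delta_{h^0},\ \delta_{h^1},\dots,\delta_{h^\rho}$$
remain linearly independent over $\mathcal K$ after restriction to $\mathcal K_0$.

For a derivation $\delta$ put $\omega_b(\delta)=\delta(\ell_b(z))+\delta(g_b)/g_b$. This depends only on the restriction of $\delta$ to $\mathcal K_0$, and
$$\omega_b(\partial_1)=\dots=\omega_b(\partial_p)=0,\qquad\omega_b(\delta_h)=\ell_b(h).$$
If a linear combination vanishes on $\mathcal K_0$, applying $\omega_b$ shows that the coefficient of $\delta_{h^b}$ is zero for each $b\ge1$. Now apply the combination to $\Phi$. Since $p+1\le N$, Lemma 11 shows that the remaining coefficients vanish too. This proves the claim.

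The $\mathbb R$-derivations from $\mathcal K_0$ to $\mathcal K$ form a $\mathcal K$-vector space of dimension $\operatorname{td}\mathcal K_0$. Hence $\operatorname{td}\mathcal K_0\ge p+\rho+1$, which contradicts (11). So $\rho=M$, and every entry of $z'$ is an affine function of $z$. In particular it does not depend on $w$.

*Step 2: Each class of $x'$ is a class of $x$.* Differentiate $\Phi(x)=\Phi'(x')$ with respect to $w_j$. By Step 1, $F(y_j)$ lies in the $\mathcal M$-span of the $F'(y'_l)$, $l\in J$. The $F(y_j)$, $j\in J$, are independent by Lemma 11, so the two spans agree. Fix $l\ge1$ and write
$$F'(y'_l)=\sum_{j\in J}c_jF(y_j),\qquad c_j\in\mathcal M.\tag{12}$$

Suppose that two coefficients with positive index are non-zero, say $c_1$ and $c_2$. Let $B$ be the $\mathcal M$-span of all $F(y_j)$ and of the $q|E|$ partial derivatives of the polynomial map $F'$ at $y'_l$. Then $\dim B\le q|E|+k+\iota$. In characteristic zero each $\delta_h$ extends to a derivation of $\mathcal M$. Applying it to (12), with $h$ supported in the first or the second block, shows that $D_\eta F(y_1)$ and $D_\eta F(y_2)$ lie in $B$ for all $\eta$.

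We bound the rank of these vectors and the $F(y_j)$ by substituting real numbers. Use Lemma 10(a) for $y_1$, the second claim of Lemma 10(b) for $y_2$, and its first claim for $y_3,\dots,y_k$. This yields
$$\dim B\ge\min\big(N,\ q|E|+k+\iota+1\big).$$
Now $N>p\ge2(k+\iota)$. Since $\binom n2\ge|E|$ and $q^2\binom n3\ge|E|$, we also have
$$N\ge1+q\tbinom n2+q^3\tbinom n3>2q|E| .$$
Hence $N>q|E|+k+\iota$, and the two bounds on $\dim B$ contradict each other.

Thus $F'(y_l')=c_0F(\mathbf 1)+c_jF(y_j)$ for some $j=j(l)\ge1$, where $c_0=0$ if $\iota=0$. By (9) for $T'$ we have $H\circ F'=0$, and (9) for $T$ then gives $c_0c_j=0$. The coordinate $\mathbf 0$ gives $c_0+c_j=1$. The case $c_0=1$ is impossible, because the coordinates (4) of $F'(y'_l)$ are smaller than one. So $F'(y'_l)=F(y_{j(l)})$.

*Step 3: Conclusion.* By (4) we have $r'_l\lambda'_id'_{ab}=r_{j(l)}\lambda_id_{ab}$ for all $a,b,i$. The case $i=1$ and (T2) give $T'=T$ and $r'_lt'=r_{j(l)}t$. The normalization at $e_0$ yields $r'_l=r_{j(l)}$ and $t'=t$, and then $\lambda'=\lambda$. Since the spans in Step 2 agree, $l\mapsto j(l)$ is a permutation. The independence of the $F(y_j)$ finally identifies the weights. ∎

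### 8.4 Proof of Theorem 7, part 1

By Lemmas 3 and 4 it suffices to consider a fixed regular $(\pi,u)$, which every competitor shares, and a fixed competing tree $T'$. By Lemma 11 and analyticity, $\Phi$ and $\Phi'$ are immersions outside closed null sets.

Let $Z\subset\mathbb R^{\mathcal I}$ consist of the values of $\Phi'$ on its exceptional set and of the spectral coordinates of all competitors for which a weight, an edge length or one of the rates $r_1',\dots,r_k'$ vanishes. The latter are described by finitely many smooth maps of fewer than $p$ variables. So $Z$ has $p$-dimensional Hausdorff measure zero. Since an immersion is locally bi-Lipschitz, $\Phi^{-1}(Z)$ is a null set.

The remaining competitors lie in countably many open sets $O'$, each of which $\Phi'$ maps bianalytically onto a submanifold $\{v\in W:\Psi(v)=0\}$, with $W$ open and $\Psi$ analytic. Fix such an $O'$. Let $O$ be a connected component of the open subset of $\Phi^{-1}(W)$ on which $\Phi$ is an immersion.

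If $\Psi\circ\Phi$ does not vanish identically on $O$, then almost no $x\in O$ has a competitor in $O'$. Otherwise $x'=(\Phi'|_{O'})^{-1}(\Phi(x))$ is an analytic local diffeomorphism on $O$. By Proposition 12 the only competitor in $O'$ is then a relabeling of $x$. There are countably many pairs $(O',O)$, so the claim follows. ∎

## 9 Proofs of non-identifiability

### 9.1 Proof of Theorem 7, parts 2 and 3

If $p>N$, then $\Phi$ has constant rank $N$ near almost every point, by Lemma 11. The fiber through such a point has positive dimension. Almost every point also has distinct rates, simple eigenvalues and positive off-diagonal entries of $Q$. The nearby points of its fiber are then admissible parameters different from the given one. This proves part 2.

For part 3 let $T_0$ be a tree with one vertex of degree four and all other inner vertices of degree three. Let $T_1,T_2,T_3$ be its binary refinements, with new edge length $\tau$. The corresponding maps (10) satisfy $\Phi_a(x,0)=\Phi_0(x)$ for $x\in(0,\infty)^{p-1}$, and they are analytic across $\tau=0$.

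Start from a rate matrix with positive off-diagonal entries, simple eigenvalues and a regular eigenbasis. By Lemma 11 we can choose $x^*$, with $\lambda$ close to these eigenvalues, at which $\Phi_0$ has rank $\min(p-1,N)$. We work near $(x^*,0)$, where all points with $\tau>0$ are admissible.

If $p>N$, each $\Phi_a$ is a submersion in $x$. For all small $\tau>0$ the three maps $\Phi_a(\cdot,\tau)$ therefore cover a common neighborhood of $\Phi_0(x^*)$.

If $p=N$, choose analytic coordinates on $\mathbb R^{\mathcal I}$ near $\Phi_0(x^*)$ in which $\Phi_0(x)=(x,0)$. The last coordinate of $\Phi_a$ does not vanish identically, because $\Phi_a$ has generic rank $N$. Hence
$$\Phi_a(x,\tau)=\big(x+O(\tau),\ \tau^{l_a}g_a(x,\tau)\big)$$
with an integer $l_a\ge1$ and an analytic $g_a$ such that $g_a(\cdot,0)\not\equiv0$. After moving $x^*$ slightly, all three numbers $g_a(x^*,0)$ are non-zero. Replacing the last coordinate by $\tau|g_a|^{1/l_a}$ gives a local diffeomorphism. So $\Phi_a$ is a submersion for small $\tau>0$, and its image there contains all points near $(x^*,0)$ whose last coordinate has the sign of $g_a(x^*,0)$. Two of the three signs agree.

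In both cases we have found parameters with positive edge lengths on two different trees which have the same spectral coordinates and at which both maps are submersions. By the implicit function theorem the coincidence persists when the first parameter and $(\pi,u)$ are perturbed. Dividing the weights by their common sum completes the proof. ∎

### 9.2 Proof of Theorem 8

Let $f(r)$, $f'(r)$ and $f^*(r)$ be the vectors $F(e^{-r\theta})\in\mathbb R^{\mathcal I}$ for $(T,t)$, $(T',t')$ and $(T^*,t^*)$. For almost every $(Q,t^*)$ the coordinates of $f^*$ are linearly independent, by Lemma 4. A non-trivial real exponential sum has finitely many zeros, whereas $\gamma$ has infinite support. So the Gram matrix $\int f^*f^{*\top}d\gamma$ is invertible.

The functions $f$ and $f'$ are uniformly bounded and converge pointwise to $f^*$ as $\varepsilon\to0$. This remains true if their common rate matrix varies and tends to $Q$. By dominated convergence the vector
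$$\beta=\Big(\int f'f'^{\top}d\gamma\Big)^{-1}\int(f-f')\,d\gamma$$
is well defined for small $\varepsilon$ and tends to zero. Put $\tilde\gamma=(1+\beta^\top f')\,\gamma$. For small $\varepsilon$ its density is within $\delta$ of one, and by construction
$$\int f'\,d\tilde\gamma=\int f\,d\gamma .$$
The coordinate $\mathbf 0$ shows that $\tilde\gamma$ has mass one. By (3) the two leaf distributions agree. ∎

## Appendix A. Two general tools

### A.1 Triangular systems

Let $O\subset\mathbb R^d\times\mathbb R^L$ be open, with points $(v,x)$. We call smooth equations $f_1=\dots=f_L=0$ on $O$ *triangular with free variables* $v$ if each $f_l$ has two properties. It does not depend on $x_{l+1},\dots,x_L$, and as a function of $x_l$ alone it is analytic and not constant on any interval.

**Lemma 13.** *The solutions of a triangular system lie in countably many smooth submanifolds of dimension $d$. In particular, their image under a linear map to a space of dimension larger than $d$ is a null set.*

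*Proof.* At a solution, each $f_l$ has a zero of finite order in $x_l$. So there are integers $o_l\ge0$ with
$$\partial_{x_l}^{o_l}f_l=0,\qquad\partial_{x_l}^{o_l+1}f_l\ne0,\qquad l=1,\dots,L.$$
For fixed $(o_1,\dots,o_L)$ these conditions define a submanifold of codimension $L$, because the Jacobian of the equations with respect to $x$ is triangular with non-zero diagonal. ∎

### A.2 The Ax–Schanuel theorem

Let $O\subset\mathbb R^p$ be open and connected, with coordinate functions $x_1,\dots,x_p$. The following is [3, Theorem 3] for the field of quotients of real analytic functions on $O$ with its partial derivatives.

**Theorem 14.** *If real analytic functions $f_1,\dots,f_L$ on $O$ are linearly independent over $\mathbb Q$ modulo constants, then*
$$\operatorname{td}\mathbb R(f_1,\dots,f_L,e^{f_1},\dots,e^{f_L})\ge L+\operatorname{rank}(\partial_af_l)_{a,l}.$$

**Corollary 15.** *Under the same hypothesis,*
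$$\operatorname{td}\mathbb R(x_1,\dots,x_p,f_1,\dots,f_L,e^{f_1},\dots,e^{f_L})\ge L+p.$$

*Proof.* Append coordinate functions to $f_1,\dots,f_L$, say $L'$ of them, until the list is a basis modulo constants of the rational span of all $f_l$ and $x_a$. Its Jacobian has rank $p$, so Theorem 14 gives transcendence degree at least $L+L'+p$. Removing the $L'$ new exponentials lowers it by at most $L'$. ∎
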